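# MEAN VALUES OF DEDEKIND SUMS WITHOUT RECIPROCITY

Claude

*Autonomous unpublished manuscript*

Let $((x))$ be the function of period 1 which vanishes at the integers and equals $x-\frac12$ for $0<x<1$. The Dedekind sum attached to coprime integers $h$ and $k\ge 1$ is

$$s(h,k)=\sum_{n \bmod k}\left(\left(\frac nk\right)\right)\left(\left(\frac{nh}{k}\right)\right).$$

The classical theory can be found in Rademacher and Grosswald [8].

Conrey, Fransen, Klein and Scott [3] found an asymptotic formula for the sum of $s(h,k)^{2m}$ over the reduced residues $h$ modulo $k$, first for prime $k$ and then for all $k$. Their error term is

$$O\left(\left(k^{9/5}+k^{2m-1+\frac1{m+1}}\right)\log^3k\right).\tag{1}$$

They dissect the unit interval as in the circle method and approximate $s(h,k)$ on each arc by a three term reciprocity law, that of Rademacher for prime $k$ and that of Hall and Huxley in general. The errors are controlled by the continued fraction formula for $s(h,k)$ and the theorem of Knuth and Yao on sums of partial quotients. Later Zhang [10], [11] obtained the error $k^{1+o(1)}$ for $m=1$ from mean values of Dirichlet $L$-functions, and Jia [6] sharpened (1) for $m\ge2$.

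In this paper we prove both theorems of [3] by one short argument, the same for every $m$ and $k$. It uses no reciprocity law, dissection, continued fractions or Dirichlet characters. Its inputs are Parseval's identity modulo $k$ and the bound $\tau(n)\ll n^\epsilon$ for the number of divisors ([5], Theorem 315).

The idea is as follows. Parseval's identity expresses $12s(h,k)/k$ as a weighted sum of $1/(ab)$ over the lattice $b\equiv ah \pmod k$. We collect the points on each line through the origin into a single term, and then raise the sum to the power $2m$. The pure powers give the main term. Every other product involves two independent lattice points. Their determinant is a nonzero multiple of $k$, and this saves a factor $k^{1-\epsilon}$.

Several of the ingredients have precedents. For $m=1$ the argument is close to the usual separation of diagonal terms in the fourth moment of $L(1,\chi)$. Walum [9] linked that moment to Dedekind sums, and the link is behind Zhang's work and an observation of Heath-Brown recorded in [3]. What the grouping by lines adds is that the same count of pairs handles every higher moment. Bettin [1] simplified the computation of the moments of a different cotangent sum by direct expansion. Borda [2] groups the multiples of each convergent in his estimate for generalized Dedekind sums. Minelli [7], studying the first absolute moment, uses divisor sums to count fractions with two large partial quotients, a step analogous to Lemma 4 below. Averages like that of Lemma 3 are standard in the theory of good lattice points; see [4].

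Throughout, $m$ is a positive integer, $k\ge3$, and $0<\epsilon<1$. Implied constants may depend on $m$ and $\epsilon$. We write $\sum_h^*$ for a sum over the reduced residues modulo $k$.

**Theorem 1.** *For prime $k$,*

$$\sum_{h=1}^{k-1}s(h,k)^{2m}=2\frac{\zeta(2m)^2}{\zeta(4m)}\left(\frac k{12}\right)^{2m}+O\left(k^{2m-1+\epsilon}\right).$$

Remark. The choice $\epsilon=1/(m+1)$ gives (1), and the choice $\epsilon=1/(2m)$ gives the refinement announced without proof in [3]. We claim no improvement on the error terms of Zhang and Jia. Primality is used only at the very end of the proof, and the lemmas hold for every $k$.

**Lemma 1.** *If $\gcd(h,k)=1$, then*

$$s(h,k)=\frac1{4k}\sum_{a=1}^{k-1}\cot\frac{\pi a}k\,\cot\frac{\pi ah}k.$$

*Proof.* This formula is classical (see [8]), and we recall the reason for it. If $\omega=e^{2\pi ia/k}\neq1$, then

$$\sum_{n \bmod k}\left(\left(\frac nk\right)\right)\omega^n=\frac1{\omega-1}+\frac12=\frac1{2i}\cot\frac{\pi a}k,$$

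while for $\omega=1$ the sum is 0. Apply Parseval's identity to $((n/k))$ and $((nh/k))$, and replace $a$ by $ah$. ∎

For $\gcd(h,k)=1$, the integer solutions $(a,b)$ of $b\equiv ah\pmod k$ form a lattice. Let $L_h$ be the set of its points with $ab\ne0$. A line through the origin with nonzero rational slope meets the lattice in an infinite cyclic group, which has exactly one generator with $a>0$. Let $P_h$ be the set of these generators. (Their coordinates need not be coprime.) Thus no two points of $P_h$ are proportional, and each point of $L_h$ is uniquely of the form $nv$, with $v\in P_h$ and $n$ a nonzero integer.

**Lemma 2.** *If $\gcd(h,k)=1$, then*

$$\frac{12}k\,s(h,k)=\sum_{v\in P_h}x_v,\qquad x_{(a,b)}=\frac{W(a,b)}{ab},$$

*where the weight $W$ lies in $[0,1]$, vanishes unless $|a|,|b|<k/2$, and satisfies*

$$1-W(a,b)\ll\left(|ab|/k\right)^{1-\epsilon}.\tag{2}$$

*Moreover, $\sum_{v\in P_h}|x_v|<3$.*

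*Proof.* Put $w(t)=\pi t\cot\pi t$ for $0<|t|<1/2$, and $w(t)=0$ for $|t|\ge1/2$. Then $w$ is even, $0\le w\le1$, and

$$1-w(t)\ll\min(1,t^2)\le|t|^{1-\epsilon}.$$

In Lemma 1, replace $a$ and $ah$ by their residues of least absolute value. (A term with $a=k/2$ is zero.) Since $3/\pi^2=1/(2\zeta(2))$, we obtain

$$\frac{12}k\,s(h,k)=\frac1{2\zeta(2)}\sum_{(a,b)\in L_h}\frac{w(a/k)\,w(b/k)}{ab}.$$

Collecting the multiples of each point of $P_h$ gives the stated formula, with

$$W(a,b)=\frac1{\zeta(2)}\sum_{n=1}^\infty\frac{w(na/k)\,w(nb/k)}{n^2}.$$

The range and support of $W$ are clear. Since $1-w(t)w(t')\le(1-w(t))+(1-w(t'))$ and $|a|,|b|\le|ab|$, we have

$$1-W(a,b)\ll\sum_{n=1}^\infty\frac1{n^2}\left(\frac{n|ab|}k\right)^{1-\epsilon},$$

which proves (2). Finally, in the square $|a|,|b|<k/2$ each coordinate of a point of $L_h$ determines the other. Hence the inequality $|x_{(a,b)}|\le\frac12(a^{-2}+b^{-2})$ gives $\sum_{v\in P_h}|x_v|\le\frac12(\zeta(2)+2\zeta(2))<3$. ∎

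**Lemma 3.** *For real $\sigma>1$,*

$$\sum_h{}^{*}\sum_{(a,b)\in P_h}|ab|^{-\sigma}=2\frac{\zeta(\sigma)^2}{\zeta(2\sigma)}\,g_\sigma(k),$$

*where*

$$g_\sigma(k)=\sum_{d\mid k}\frac{\varphi(k)}{\varphi(k/d)}\,d^{-2\sigma}\prod_{p\mid k/d}\left(1-p^{-\sigma}\right)^2\le\zeta(2\sigma-1).$$

*Proof.* Replacing $P_h$ by $L_h$ multiplies the sum by $2\zeta(2\sigma)$. A pair $(a,b)$ of nonzero integers can belong to $L_h$ only if $\gcd(a,k)=\gcd(b,k)$. If the common value is $d$, then the condition $b\equiv ah\pmod k$ says that $h$ lies in one particular reduced class modulo $k/d$. This holds for exactly $\varphi(k)/\varphi(k/d)$ reduced classes modulo $k$. Therefore

$$\sum_h{}^{*}\sum_{(a,b)\in L_h}|ab|^{-\sigma}=\sum_{d\mid k}\frac{\varphi(k)}{\varphi(k/d)}\Bigg(\sum_{\substack{a\ne0\\ \gcd(a,k)=d}}|a|^{-\sigma}\Bigg)^2.$$

The sum over $a$ equals $2\zeta(\sigma)d^{-\sigma}\prod_{p\mid k/d}(1-p^{-\sigma})$, which gives the formula. The bound for $g_\sigma$ follows from $\varphi(k)/\varphi(k/d)\le d$. ∎

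**Lemma 4.** *With $x_v$ as in Lemma 2,*

$$\sum_h{}^{*}\sum_{\substack{v,v'\in P_h\\ v\ne v'}}|x_vx_{v'}|\ll k^{-1+\epsilon}.$$

*Proof.* Consider a nonzero term, with $v=(a,b)$ and $v'=(a',b')$, and put $u=ab'$, $u'=a'b$. These are nonzero integers of absolute value less than $k^2/4$. Both are congruent to $aa'h$ modulo $k$, and they are unequal because $v$ and $v'$ are not proportional. So $u'=u+jk$ with $0<|j|<k$. By symmetry it is enough to treat the terms with $|u|\le|u'|$. For these $|u'|\ge|j|k/2$, and so

$$|x_vx_{v'}|\le\frac1{|uu'|}\le\frac2{k|uj|}.$$

Given $u$ and $j$, there are at most $\tau(|u|)\tau(|u'|)\ll k^{\epsilon/2}$ choices of $v,v'$. For each choice, the congruence $b\equiv ah\pmod k$ has at most $\gcd(a,k)\le\gcd(u,k)$ solutions $h$. The whole sum is therefore

$$\ll k^{-1+\epsilon/2}\sum_{j=1}^{k}\frac1j\sum_{u=1}^{k^2}\frac{\gcd(u,k)}u\ll k^{-1+\epsilon/2}\,\tau(k)\log^2k\ll k^{-1+\epsilon},$$

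since for each $d\mid k$ the integers with $\gcd(u,k)=d$ contribute $O(\log k)$ to the sum over $u$. ∎

*Proof of Theorem 1.* Raise the formula of Lemma 2 to the power $2m$ and expand. A product $x_{v_1}\cdots x_{v_{2m}}$ either has all its indices equal, or has $v_i\ne v_1$ for some $i\ge2$. Since $\sum|x_v|<3$, it follows that

$$\left|\left(\frac{12}k\,s(h,k)\right)^{2m}-\sum_{v\in P_h}x_v^{2m}\right|\le(2m-1)\,3^{2m-2}\sum_{\substack{v,v'\in P_h\\ v\ne v'}}|x_vx_{v'}|.\tag{3}$$

By Lemma 4, the sum of the right side over $h$ is $O(k^{-1+\epsilon})$.

Next we remove the weights. For $v=(a,b)$, the bound (2) gives

$$0\le(ab)^{-2m}-x_v^{2m}\le\frac{2m\,(1-W(a,b))}{(ab)^2}\ll k^{-1+\epsilon}\,|ab|^{-1-\epsilon}.$$

By Lemma 3 with $\sigma=1+\epsilon$, the sum of this over $h$ and $v\in P_h$ is again $O(k^{-1+\epsilon})$.

What remains is the sum in Lemma 3 with $\sigma=2m$. Thus, for every $k\ge3$,

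$$\sum_h{}^{*}s(h,k)^{2m}=2\frac{\zeta(2m)^2}{\zeta(4m)}\,g_{2m}(k)\left(\frac k{12}\right)^{2m}+O\left(k^{2m-1+\epsilon}\right).\tag{4}$$

If $k$ is prime, then $g_{2m}(k)=1-2k^{-2m}+k^{1-4m}$, and Theorem 1 follows. ∎

Composite moduli need no further estimates. We have only to check that the coefficient in (4) is the one given in [3].

**Theorem 2.** *Define $f_m(k)$ by*

$$\sum_{k=1}^\infty\frac{f_m(k)}{k^z}=2\frac{\zeta(2m)^2}{\zeta(4m)}\,\frac{\zeta(z)\,\zeta(z+4m-1)}{\zeta(z+2m)^2}\qquad(\operatorname{Re}z>1).$$

*Then, for every $k\ge3$,*

$$\sum_h{}^{*}s(h,k)^{2m}=f_m(k)\left(\frac k{12}\right)^{2m}+O\left(k^{2m-1+\epsilon}\right).$$

*Proof of Theorem 2.* The formula in Lemma 3 defines $g_{2m}(k)$ for all $k\ge1$. This function is multiplicative, since it is $\varphi$ times a Dirichlet convolution of two multiplicative functions. Fix a prime $p$, and put $\alpha=p^{-2m}$, $\beta=p^{1-4m}$ and $t=p^{-z}$. For $j\ge1$ the definition reads

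$$g_{2m}(p^j)=(1-\alpha)^2\left(1+\beta+\cdots+\beta^{j-1}\right)+(\beta-\alpha^2)\beta^{j-1},$$

where the last term comes from $d=p^j$. Hence

$$\sum_{j=0}^\infty g_{2m}(p^j)\,t^j=1+\frac{(1-\alpha)^2t}{(1-t)(1-\beta t)}+\frac{(\beta-\alpha^2)t}{1-\beta t}=\frac{(1-\alpha t)^2}{(1-t)(1-\beta t)}.$$

This is the Euler factor at $p$ of $\zeta(z)\zeta(z+4m-1)/\zeta(z+2m)^2$. So $f_m(k)=2\zeta(2m)^2g_{2m}(k)/\zeta(4m)$, and the theorem is (4). ∎

We note in closing that (4) holds for $\sum_h^*|s(h,k)|^\sigma$, with any fixed real $\sigma\ge2$ in place of $2m$. Only (3) needs a different proof. Put $A=\sum|x_v|$ and $r=A-\max|x_v|$. The numbers $|\sum x_v|$ and $(\sum|x_v|^\sigma)^{1/\sigma}$ are both at most $A$, and both lie within $r$ of $\max|x_v|$. Their $\sigma$th powers therefore differ by at most $2\sigma rA^{\sigma-1}\le2\sigma\,3^{\sigma-2}\,rA$, and $rA\le\sum_{v\ne v'}|x_vx_{v'}|$.
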